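# Uniqueness, threshold and rate of dynamical compactification from de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Sitter space in $D=p+q+2$ dimensions can nucleate regions in which a $q$-sphere is stabilized by magnetic flux. The instanton responsible is known from numerical examples and limiting approximations. We analyze its full nonlinear equations for all $q\ge2$ and $1\le p\le7$, which includes every such compactification with $D\le11$. We prove that the spherically symmetric interpolating instanton exists if and only if the charge is below an explicit value $Q_c$, and that it is unique. Its action increases strictly with the charge and lies strictly between the de Sitter and Hawking–Moss actions. At small charge we derive the tunneling exponent, including its coefficient, without a probe approximation. The instanton reaches vacua of positive energy when $p\ge2$, but never when $p=1$.

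## I. Introduction

A theory with extra dimensions should explain how some of them became small. Carroll, Johnson and Randall (CJR) [1], following a suggestion of Giddings and Myers [2], gave a mechanism that needs only gravity, a positive cosmological constant and a $q$-form flux. An instanton takes $D$-dimensional de Sitter space to a geometry with two horizons. Behind one of them, a $q$-sphere lies in the basin of a Freund–Rubin vacuum [3]. Behind the other, all the dimensions expand. After dimensional reduction this is a Coleman–De Luccia instanton [4] for the radion, and it competes with the Hawking–Moss solution [5] at the top of the barrier.

CJR argued for existence by undershooting and overshooting. They inferred a maximum charge from the linearized equation and computed actions numerically. Blanco-Pillado, Schwartz-Perlov and Vilenkin [6] interpreted the six-dimensional solution as an inflating black brane and estimated its action at small charge by treating the brane as a probe. Both papers state that the solution is unique, dominates Hawking–Moss, and disappears above a critical charge. We know of no proof of these statements in any dimension.

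They do not follow from the general theory of tunneling. A sufficiently curved barrier is expected to support an instanton [7,8]. The known necessary condition is weaker, however, and leaves what Balek and Demetrian call a grey zone [8]. There are potentials that violate the curvature criterion and still have instantons, sometimes several [9,10].

The example of charged black holes in four dimensions shows what a complete answer looks like. The lukewarm instanton [11] has metric function $(1-G_NM/r)^2-r^2/L^2$. It exists for $0<G_NM<L/4$, has tunneling exponent $2\pi ML$, and merges with the charged Nariai solution at the end of this range. For branes no closed form is known. In this paper we obtain the corresponding information from a comparison principle, which orders the solutions when the radius of the sphere is used as the coordinate.

Our results for $q\ge2$ and $1\le p\le7$, and their locations, are as follows. In $D$-dimensional Planck units, let

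$$
Q_c^2=\frac{4\Lambda}{(2p+3)(q-1)}\left[\frac{(p+q)(2p+3)(q-1)^2}{2\Lambda\,[(2p+3)(q-1)+p+1]}\right]^q . \tag{1}
$$

- For $0<Q<Q_c$ there is exactly one interpolating instanton with $O(p+2)\times O(q+1)$ symmetry of the metric. It crosses the barrier once (Secs. III and IV).
- For $Q\ge Q_c$ every instanton with this symmetry has a constant radion (Sec. V).
- The ratio $\alpha=S/S_{dS}$ decreases strictly from $1$ to $\alpha_{HM}(Q_c)$. It obeys $\alpha_{HM}(Q)<\alpha(Q)<\alpha_{HM}(Q)/\alpha_{HM}(0)$, where $\alpha_{HM}$ is the Hawking–Moss value (Sec. VI).
- As $Q\to0$, the exponent is asymptotic to the action of an extremal brane on a great sphere. This proves the estimate of Ref. [6] and extends it to other dimensions (Sec. VI B).

Equation (1) is the point at which the linear criterion of Ref. [1] is saturated. The new statement is that this criterion is exact for the nonlinear problem. We also correct two conclusions of Ref. [1] about which vacua are populated (Sec. VI C). The restriction $p\le7$ comes from a single algebraic inequality, proved in the Appendix.

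## II. Dimensional reduction

### A. Equations of motion

The Euclidean action and the metric ansatz are

$$
S=-\frac12\int\!\sqrt g\left(\mathcal R-2\Lambda-\frac{\mathcal F_q^2}{2\,q!}\right),\qquad
ds^2=dt^2+a(t)^2d\Omega_{p+1}^2+R(t)^2d\Omega_q^2 . \tag{2}
$$

The flux $\mathcal F_q$ is $Q>0$ times the volume form of the unit $q$-sphere. We write $\Omega_j$ for the volume of the unit $j$-sphere and set

$$
n=p+1,\qquad m=p+q,\qquad \lambda=n+q,\qquad \beta=\frac{n}{2n+1}.
$$

The de Sitter radius is given by $L^2=m\lambda/2\Lambda$. Lengths scale as $L$, the charge as $L^{q-1}$ and the action as $L^m$. We therefore put $L=1$ except where $L$ or $\Lambda$ is displayed.

Define $h=a'/a$, $k=R'/R$, $\nu=a^nR^q$ and

$$
f=\frac{Q^2}{2mR^{2q}},\qquad F=\frac{q-1}{R^2}-\lambda-nf,\qquad G=\lambda-(q-1)f .
$$

The Einstein equations are

$$
-n\frac{a''}{a}-q\frac{R''}{R}=G,\qquad (\nu h)'=\nu\Big(\frac p{a^2}-G\Big),\qquad(\nu k)'=\nu F . \tag{3}
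$$

They imply the constraint

$$
nph^2+2nqhk+q(q-1)k^2=\frac{np}{a^2}+\frac{q(q-1)}{R^2}-m(\lambda+f). \tag{4}
$$

An instanton runs between two *poles*, at which $a=0$, $|a'|=1$ and $R'=0$. Its action is

$$
S=-\Omega_n\Omega_q\int\nu G\,dt=-p\,\Omega_n\Omega_q\int\frac{\nu}{a^2}\,dt<0 . \tag{5}
$$

The action of de Sitter space is $S_{dS}=-\lambda\Omega_D$.

The lower-dimensional Einstein frame has scale factor $A=aR^{q/p}$, proper distance $d\tau=R^{q/p}dt$ and radion $\phi=\sqrt{qm/p}\,\ln R$. The potential is

$$
V=\tfrac12R^{-2q/p}\big[m(\lambda+f)-q(q-1)R^{-2}\big],
$$

and $V_\phi$ has the sign of $F$. With $H=\dot A/A$ and $U=V-\dot\phi^2/2$, Eqs. (3) and (4) give

$$
\frac{d}{d\tau}(A^n\dot\phi)=A^nV_\phi,\quad \dot A^2=1-\frac{2UA^2}{np},\quad \dot H=-\frac1{A^2}-\frac{\dot\phi^2}{p},\quad \dot U=nH\dot\phi^2 . \tag{6}
$$

Near a pole, the usual contraction argument applies to $\dot\phi=A^{-n}\int A^nV_\phi\,d\tau$ and $\ddot A=-A(p\dot\phi^2+2V)/np$. Each pole value of $R$ gives one regular solution, analytic in $t$, in that value and in $Q$. The function $R$ is even about the pole and $a$ is odd.

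A zero of $R'$ with $a>0$ will be called a *turning point*. We have $R''/R=F$ at a turning point and $R''/R=F/(n+1)$ at a pole. If $F$ vanishes at either, $R$ is constant.

### B. The radion potential and the critical charge

Let $x=\ln R$, $u=(2n+1)(q-1)f/\lambda$ and $c=\beta/(q-1)$. With $Q_c$ as in Eq. (1),

$$
\frac F\lambda=(1+c)\Big(\frac{Q_c}{Q}\Big)^{2/q}u^{1/q}-1-cu,\qquad F_x=-2F-2\lambda(1-\beta u),\qquad u_x=-2qu . \tag{7}
$$

Thus $F$ is concave in $u$. For $Q<Q_{\max}$ it is positive precisely between the minimum $R_-$ and the maximum $R_+$ of the potential. The vacuum energy $V(R_-)$ increases with $Q$ and vanishes at $Q=Q_0$. These two charges are

$$
Q_{\max}^2=\frac{4\Lambda}{n(q-1)}\left[\frac{m(q-1)^2}{2q\Lambda}\right]^q,\qquad Q_0^2=\frac{4\Lambda}{q-1}\left[\frac{(q-1)^2}{2\Lambda}\right]^q . \tag{8}
$$

For $Q<Q_c$ we have $F>0$ at $u=1$, so $u(R_+)<1$. At $Q=Q_c$, $F$ crosses zero with positive slope at $u=1$, so $u(R_+)=1$ and $Q_c<Q_{\max}$.

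The Hawking–Moss solution has $R=R_+$ and an $(n+1)$-sphere of radius $\sqrt{n/G}$. Its action ratio is

$$
\alpha_{HM}=\frac{n\,\Omega_{n+1}\Omega_q}{\lambda\,\Omega_D}\left(\frac{n}{G(R_+)}\right)^{p/2}R_+^q . \tag{9}
$$

We call an instanton *interpolating* if $R>R_+$ at one of its poles. Continuation through such a pole gives the decompactifying region of Ref. [1]. We make no assumption about how often $R$ crosses the barrier.

## III. Monotonic solutions

### A. The radius has no interior minimum

Introduce the sectional curvatures $X=-hk$, $Y=-R''/R$ and $Z=-a''/a$. They satisfy

$$
nZ+qY=G,\qquad F=(q-1)k^2-Y-nX,\qquad X'=k(Z-X)+h(Y-X). \tag{10}
$$

Let $K=-nh-qk$, so that $K'=G+nh^2+qk^2$, and let $\Sigma=KY+Gk$. Differentiation gives

$$
\begin{aligned}
Y'&=KY+k\,[G-2p(q-1)f]-nX(k-h),\\
\Sigma'&=K\Sigma+(nh^2+qk^2)Y-Gk^2-2(q-1)fk\,(pK-qk)-nKX(k-h).
\end{aligned} \tag{11}
$$

Suppose that a nonconstant $R$ has a local minimum at an interior point $t_0$ of an instanton. Reversing $t$ if necessary, take $h(t_0)\le0$. We have $Y(t_0)<0$. Since $R'$ must return to zero, $Y$ has a first zero $t_1>t_0$ before the pole.

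On $(t_0,t_1]$ we have $k>0$, so $G$ increases. Also $H=(h+qk/p)R^{-q/p}$ is negative by Eq. (6). It follows that $h<0$, $X>0$ and $pK>qk$.

If $G(t_1)\le0$, Eq. (11) gives $Y'(t_1)<0$, which is impossible at a first zero. Otherwise, let $t_2$ be the first point of $[t_0,t_1)$ with $G\ge0$. Then $\Sigma(t_2)=KY\le0$, and $\Sigma'<K\Sigma$ on $(t_2,t_1)$. This forces $\Sigma(t_1)<0$, whereas $\Sigma(t_1)=Gk>0$.

Hence $R$ has no interior minimum. Since $R$ decreases away from a pole with $R>R_+$, *every interpolating instanton is monotonic*. Its pole values obey $R_-<R_0<R_+<R_1$.

### B. The radius as a coordinate

On an interval where $R$ increases, define

$$
\kappa=k^2,\qquad \rho=\frac np\,\frac{d}{dx}\ln\frac{R'}{a}.
$$

The variable $\rho$ is a shifted and rescaled version of the quantity that Balek and Demetrian [8] used to obtain their necessary condition. Since $X-Y=p\rho\kappa/n$, Eq. (10) gives

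$$
(n+1)X=(q-1+p\rho/n)\kappa-F,\qquad (n+1)Y=(q-1-p\rho)\kappa-F .
$$

We substitute these into $\kappa_x=-2(\kappa+Y)$ and $X_x=Z+(p\rho/n-1)X$, and use Eq. (7). The result is

$$
(n+1)\kappa_x=2F+2(p\rho-\lambda)\kappa,\qquad (n+1)\rho_x=P(\rho)-\frac{C(x,\rho)}{\kappa}, \tag{12}
$$

where

$$
P=(q-1)\lambda+2(m+q)\rho-\frac{p^2}{n}\rho^2,\qquad C=(n+1)\lambda(1-u)+F\,[\lambda+(n+3)\rho].
$$

As a check, the round sphere at $Q=0$ is the solution $\rho=0$, $\kappa=R^{-2}-1$.

At a pole $x_i$, both $\kappa$ and $\rho$ are analytic in $x$, with

$$
(n+1)\kappa=2F(x_i)(x-x_i)+\dots,\qquad C\big(x_i,\rho(x_i)\big)=0 . \tag{13}
$$

If the interval begins at a turning point, then $\rho\to+\infty$ there.

Along a solution,

$$
\frac{dC}{dx}=\Delta-\frac{(n+3)FC}{(n+1)\kappa},\qquad \Delta(x,\rho)\equiv\partial_xC+\frac{n+3}{n+1}FP . \tag{14}
$$

The property of the radion potential that we need is proved in the Appendix. For $p\le7$ and $Q\le Q_c$,

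$$
C=0,\quad\rho\ge0,\quad F\ne0\qquad\Longrightarrow\qquad F\Delta>0 . \tag{15}
$$

### C. Positivity of $\rho$

Consider an increasing segment that begins at a pole or turning point $x_0$ and ends at a pole $x_1$. We claim that

$$
\rho>0\ \text{ for }x_0\le x<x_1,\qquad\text{and}\qquad R_1<1. \tag{16}
$$

Set $W=(q-1)\kappa-(n+1)(1-u)-F$, so that $\lambda W=\kappa P(0)-C(x,0)$. With $\omega=2\lambda/(n+1)$, Eq. (12) implies

$$
\begin{aligned}
(n+1)\kappa\rho_x&=\lambda W+\big[\kappa\,(2m+2q-p^2\rho/n)-(n+3)F\big]\rho,\\
W_x+\omega W&=\frac{2p(q-1)}{n+1}\kappa\rho-2\beta(n+1)(2q-1)\,u .
\end{aligned} \tag{17}
$$

Regard this as a linear system for $(\rho,W)$. Its off-diagonal coefficients are positive and its source is negative. Once $\rho\le0$ and $W\le0$, therefore, $\rho$ stays nonpositive and $R^\omega W$ decreases strictly. At a pole, Eq. (13) gives

$$
W=\frac{(n+3)F\rho}{\lambda}=(q-1)(1-R^{-2})+nf+(n+1)u . \tag{18}
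$$

Since $F(x_1)<0$, the segment cannot end with $\rho\le0$ and $W<0$. So it never enters the quadrant $\rho\le0$, $W\le0$.

At a first interior zero of $\rho$ we would have $\rho_x\le0$, hence $W\le0$, which is excluded. If $x_0$ is a pole with $\rho<0$, then $W<0$ there by Eq. (18), which is also excluded. If it is a pole with $\rho=0$, then $W=0$, $W_x<0$ and $(n+5)F\rho_x=\lambda W_x<0$, so the solution enters the quadrant at once. This proves that $\rho>0$. Finally, $\rho(x_1)\ge0$ gives $W(x_1)\le0$, and Eq. (18) gives $R_1<1$.

## IV. Solutions for $Q<Q_c$

### A. Existence

We use Coleman's shooting method [12]. Start from a pole with $R=R_1>R_+$, and let $\mathcal U$ be the set of $R_1$ for which the solution has a turning point. Turning points are simple zeros of $R'$, so $\mathcal U$ is open. By Eq. (16), applied to the reversed solution, $\mathcal U\subset(R_+,1)$.

To see that $\mathcal U$ is nonempty, linearize about Hawking–Moss. In terms of the polar angle $s$,

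$$
\delta R_{ss}+n\cot s\;\delta R_s+\ell\,\delta R=0,\qquad \ell=-\frac{nF_x}{G}=n+1+\frac{p\lambda(1-u)}{G}>n+1 .
$$

The function $\psi=\delta R_s/\sin s$ obeys

$$
(\sin^{n+2}\!s\;\psi_s)_s=-(\ell-n-1)\sin^{n+2}\!s\;\psi .
$$

If $\psi$ kept one sign on $(0,\pi)$, then near $\pi$ the quantity $\sin^{n+2}\!s\;\psi_s$ would have the opposite sign and be bounded away from zero. That would drive $\psi$ through zero. Hence $\delta R_s$ has a simple interior zero, and $\mathcal U$ contains all $R_1$ slightly above $R_+$.

Let $R_*=\sup\mathcal U$. The solution starting at $R_*$ has no turning point, and on compact intervals it is a limit of solutions from $\mathcal U$ that have not yet turned. Before turning, those solutions have $R>R_-$. Their $U$ rises while $H>0$ and falls afterwards, and $U=V$ at both ends, so $U\ge\inf V>-\infty$. The limiting solution inherits both bounds. Its $\phi$ and $\dot\phi$ are therefore bounded.

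While $H\ge0$ we have $U\ge V(R_*)>0$, which bounds $A$ from above. Equation (6) then gives both $\dot H\le-\text{const}<0$ and $\dot H\le-H^2+O(1)$. Thus $A$ reaches zero at finite $\tau$, with $\dot A\to-1$ and $A^n\dot\phi\to0$. Integrating the field equation back from that point gives the integral equation of a regular pole. The solution is an interpolating instanton.

### B. Uniqueness

We first show that an interpolating instanton has

$$
C>0\qquad\text{for }x_0<x<x_1 . \tag{19}
$$

At an interior zero of $C$, Eq. (14) gives $dC/dx=\Delta$. At a pole, Eqs. (13) and (14) give $dC/dx=2\Delta/(n+5)$. By Eqs. (15) and (16), $C$ increases through every zero with $R<R_+$ and decreases through every zero with $R>R_+$. It vanishes at both poles, so it is positive on both sides of the barrier. At $R_+$ itself, $C=(n+1)\lambda(1-u)>0$.

Now suppose there are two instantons, $(\kappa,\rho)$ and $(\tilde\kappa,\tilde\rho)$, with $x_0<\tilde x_0$. Both cross the barrier, so $\tilde x_0$ is an interior point of the first. There $\kappa>\tilde\kappa=0$ and $C(x,\rho)>0=C(x,\tilde\rho)$. Since $F>0$, we also have $\rho>\tilde\rho$.

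These two inequalities persist on the common interior. Indeed,

$$
(n+1)(\kappa-\tilde\kappa)_x=2(p\rho-\lambda)(\kappa-\tilde\kappa)+2p\tilde\kappa(\rho-\tilde\rho),
$$

so $\kappa-\tilde\kappa$ stays above a positive constant as long as $\rho\ge\tilde\rho$. At a first point with $\rho=\tilde\rho$, Eq. (19) would give

$$
(n+1)(\rho-\tilde\rho)_x=C\,(\tilde\kappa^{-1}-\kappa^{-1})>0,
$$

which is impossible.

The second solution therefore reaches its final pole first. At that point $\rho\ge\tilde\rho$ and $F<0$, so $C(x,\rho)\le C(x,\tilde\rho)=0$. This contradicts Eq. (19). *The interpolating instanton is unique.*

## V. Solutions for $Q\ge Q_c$

Let $F_c(u)$ be the function in Eq. (7) at $Q=Q_c$. It is positive precisely on an interval $1<u<u_*$. For $Q\ge Q_c$ we have $F\le F_c$ at equal $u$. Define a smooth function $\bar\rho$ on $0<u<u_*$ by

$$
\lambda+(n+3)\bar\rho=\frac{(n+1)\lambda(u-1)}{F_c(u)}>0 .
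$$

At $Q=Q_c$ we have $C(x,\bar\rho)\equiv0$, and hence

$$
\Delta=(n+3)F_c\left[\frac{P(\bar\rho)}{n+1}-\bar\rho_x\right].
$$

Equation (15) gives $P(\bar\rho)>(n+1)\bar\rho_x$ wherever $\bar\rho\ge0$ and $u\neq1$. This inequality involves only $u$, so it holds for any $Q$.

Put $\hat\rho=\max(\bar\rho,0)$. Since $P(0)>0$, we have $P(\hat\rho)>(n+1)\hat\rho_x$ almost everywhere. We also have $C(x,\hat\rho)\le0$ for $Q\ge Q_c$. To see this, note first that $C(x,\bar\rho)=(F-F_c)[\lambda+(n+3)\bar\rho]\le0$. Concavity of $F_c$ makes $\bar\rho$ increasing in $u$, and $\bar\rho(1)=n(2q-1)/(n+3)>0$. So $\bar\rho<0$ only where $F<0$, and there raising $\rho$ lowers $C$.

Suppose that an instanton has nonconstant $R$. By Sec. III A, the minimum of $R$ lies at a pole. There $F>0$, so $u<u_*$ on the increasing segment that starts from it. On this segment $w=\rho-\hat\rho$ obeys

$$
(n+1)w_x>P(\rho)-P(\hat\rho)-\frac{(n+3)Fw}{\kappa}
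$$

almost everywhere. At the pole, $C(x,\rho)=0$ gives $w\ge0$. Near the pole the singular term is positive whenever $w<0$, so Gronwall's inequality shows that $w>0$ in the interior.

In particular $\rho>0$. Thus $R'/a$ increases, and the segment cannot end at a turning point. If it ends at a pole, then $F<0$ near that pole and the singular term is again positive, so $w$ has a positive limit. This gives $C(x,\rho)=C(x,\hat\rho)+(n+3)Fw<0$, contradicting Eq. (13).

*For $Q\ge Q_c$, only solutions with constant $R$ remain.*

## VI. Nucleation rates

Following Ref. [1], we take the rate to be $\Gamma\propto e^{-B}$, with $B=S-S_{dS}=|S_{dS}|(1-\alpha)$.

### A. Comparison with Hawking–Moss

We first check that the instantons form a continuous family. Take charges below $Q_c$ converging to some $Q\in(0,Q_c]$. By Eq. (16), a subsequence of the pole values $R_1$ converges in $[R_+,1]$.

If the limit exceeds $R_+$, the argument of Sec. IV A shows that the limiting solution is an interpolating instanton. If the limit equals $R_+$, then $Q=Q_c$, since otherwise the linearized equation would produce turning points. Uniqueness and Sec. V now imply that $R_1(Q)$ is continuous and tends to $R_+$ as $Q\to Q_c$.

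The solutions converge uniformly away from the far pole. Near that pole $\dot A\simeq-1$ and $\dot\phi$ is bounded, so the remaining interval is short and contributes negligibly. Thus $R_0$, $S$ and the averages below are continuous, and they tend to their Hawking–Moss values at $Q_c$.

Matching the solutions from the two poles at $H=0$ imposes analytic conditions on $(R_0,R_1,Q)$. The solution set is the graph of a continuous function of $Q$, so it is analytic except at isolated charges. Because the action is stationary, only its explicit dependence on $Q$ contributes to the derivative:

$$
Q\frac{dS}{dQ}=m\,\Omega_n\Omega_q\int\nu f\,dt,\qquad \frac{d\ln\alpha}{d\ln Q}=-\frac{m\langle f\rangle}{\lambda-(q-1)\langle f\rangle}<0 . \tag{20}
$$

The brackets denote an average with weight $\nu$, and the denominator is positive by Eq. (5). Continuity extends Eq. (20) to the isolated charges. The same formula holds for $\alpha_{HM}$, with $\langle f\rangle=f(R_+)$. It is the analogue of the first law used for Freund–Rubin vacua in Ref. [13].

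The last of Eqs. (3) integrates to $\langle F\rangle=0$. Define $\bar R$ by $f(\bar R)=\langle f\rangle$. Jensen's inequality gives $\bar R^{-2}=\langle R^{-2q}\rangle^{1/q}>\langle R^{-2}\rangle$, so $F(\bar R)>0$. Hence $\bar R<R_+$ and $\langle f\rangle>f(R_+)$.

By Eq. (20), $\alpha/\alpha_{HM}$ is strictly decreasing. It tends to $1$ at $Q_c$, and we show next that $\alpha\to1$ as $Q\to0$. Together these facts give

$$
\boxed{\ \alpha_{HM}(Q)<\alpha(Q)<\frac{\alpha_{HM}(Q)}{\alpha_{HM}(0)}<1\ }\qquad(0<Q<Q_c). \tag{21}
$$

### B. The limit of small charge

At the inner pole $W>0$, and $R_0^2<R_+^2<(q-1)/\lambda<1$. Equation (18) then bounds $f(R_0)$ away from zero, so $R_0\to0$ as $Q\to0$. Also $F(R_0)>0$, which gives

$$
R_0>r_e,\qquad r_e^{2(q-1)}\equiv\frac{nQ^2}{2m(q-1)} .
$$

In particular $u(R_0)R_0^2$ is bounded. We integrate the second of Eqs. (17), using $\rho\ge0$ and $2<\omega<2q$, and find $0\ge W(x_1)\ge-O(R_0^{\omega-2})$. Equation (18) gives $R_1\to1$. On any region $R\ge\delta>0$, the instanton therefore converges to the round sphere, $a=\sqrt{1-R^2}$.

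It remains to control the throat. Measure $t$ from the inner pole, fix a small $\delta$, and set

$$
E=a^nR^{q-1},\qquad J=R\,E'/E=nRh+(q-1)R' .
$$

The flux cancels from the following combination of Eqs. (3):

$$
(EJ)'=\frac ER\Big[(q-1)^2-m\lambda R^2+\frac{npR^2}{a^2}\Big]. \tag{22}
$$

For $R\le\delta$ the bracket is positive, so $E$ increases. Integrating Eq. (22) also shows that $\int_{R<\delta}\nu\,dt=O(\delta^{q+1})$.

Multiplying Eq. (22) by $2EJ$ expresses $J^2$ as the average of the bracket with weight $d(E^2)$. Write $R^2/a^2=R^{2+2(q-1)/n}E^{-2/n}$ and use the monotonicity of $R$. This gives the first estimate below, and the constraint (4) then gives the second:

$$
-m\lambda R^2\le J^2-(q-1)^2\le\frac{n^2R^2}{a^2},\qquad |h|=\frac{q-1}{n}\frac{r_e^{q-1}}{R^q}+O(1+a^{-1}). \tag{23}
$$

Fix a large $M$ and let $\eta=\delta+M^{1-q}$. Follow the solution inward from $R=\delta$. As long as $\frac12\le a\le2$ and $R\ge Mr_e$, Eq. (23) gives $R'=1+O(\eta)$ and $\int|h|\,dt=O(\eta)$. For small $\eta$, the solution therefore reaches $R=Mr_e$ at some $t=t_M$, with $a=1+O(\eta)$ throughout.

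For $t<t_M$ we have $r_e<R<Mr_e$. Since $E$ increases, $a$ is bounded by a constant that depends on $M$ but not on $Q$. The average for $J^2$ gives $J\ge c_MR/a$ with $c_M>0$. Hence $(E/r_e^{q-1})^{1/n}$ grows at a rate of at least $c_M/n$, and $t_M$ is bounded independently of $Q$. The second of Eqs. (3) now yields

$$
(q-1)\int_0^{t_M}\nu f\,dt=\nu h\big|_{t_M}+O_M(r_e^q).
$$

The left side is positive, which fixes the sign of $h(t_M)$ in Eq. (23) for small $Q$.

The region $Mr_e\le R\le\delta$ contributes $O(M^{1-q}r_e^{q-1})$ to $\int\nu f\,dt$, and the region $R\ge\delta$ contributes $O_\delta(Q^2)$. We let $Q\to0$ and then $\eta\to0$, and obtain

$$
\int\nu f\,dt=\frac{r_e^{q-1}}{n}\,[1+o(1)] .
$$

Equation (5) now gives $S\to S_{dS}$. Integrating Eq. (20) and restoring $L$, we find

$$
\boxed{\ B=T\,\Omega_{p+1}L^{p+1}\,[1+o(1)],\qquad T=\Omega_q\,Q\sqrt{\frac{p+q}{2(p+1)(q-1)}}\ } \tag{24}
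$$

Here $T$ is the tension of the extremal black brane [14]. For $p=q=2$, the charge of Ref. [6] is $Q_m=4\pi Q/\sqrt2$. Equation (24) then gives $T=2Q_m/\sqrt3$ and reproduces the estimate made there.

### C. Populating the landscape

The interpolating instanton reaches de Sitter vacua exactly when $Q_c>Q_0$. From Eqs. (1) and (8),

$$
\frac{Q_c^2}{Q_0^2}=\frac{1}{2n+1}\left(\frac{q+p}{q-1+\beta}\right)^q . \tag{25}
$$

For $p=1$, we use $\ln(y/z)\le(y-z)/\sqrt{yz}$ for $y>z$, together with $(q+1)(q-\frac35)>q^2$. The ratio is then less than $e^{8/5}/5<1$. *No interpolating instanton reaches a three-dimensional de Sitter or Minkowski vacuum, for any $q$.* The window of positive-energy solutions, asserted in Ref. [1] for arbitrary $p$ and $q$, is absent in this case.

For $p\ge2$ the window is always present. At $q=2$ the ratio is $(2n+1)(n+1)^2/(3n+1)^2>1$. For $q\ge2$, the derivative of its logarithm with respect to $q$ is

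$$
\int_{\beta-1}^{p}\frac{s\,ds}{(q+s)^2}\ge\frac{2}{(q+2)^2}-\frac{8/49}{(q-4/7)^2}>0 .
$$

For $p=q=2$ we find $Q_c^2=28/(25\Lambda)$, and $\alpha$ falls from $1$ to exactly $147/250$. At $\Lambda=0.1$ this gives $Q_c=\sqrt{11.2}\simeq3.35$, the value reported by CJR.

We can also compare different dimensionalities. At small charge, Eq. (24) reads

$$
1-\alpha\simeq\frac{\Omega_n\Omega_q}{\Omega_D}\,\frac{m\,(q-1)^{q-1}}{n\,q^{q/2}\lambda^{(q+1)/2}}\;\frac{Q}{Q_{\max}} .
$$

In $D=8$ the coefficient takes the following values.

| $p$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| coefficient | $\frac{288}{245\sqrt5}\simeq0.526$ | $\frac{135}{112\sqrt7}\simeq0.456$ | $\frac{5}{7\sqrt3}\simeq0.412$ | $\frac{9}{8\sqrt7}\simeq0.425$ |

CJR concluded from numerical data that $p=2$ has the highest rate at every fixed $Q/Q_{\max}$. For sufficiently small $Q/Q_{\max}$, the highest rate belongs instead to $p=3$.

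## VII. Conclusions

For $1\le p\le7$ and any $q\ge2$, each charge below $Q_c$ has one symmetric interpolating instanton. Its rate is exponentially suppressed and exceeds the Hawking–Moss rate. Between $Q_c$ and $Q_{\max}$ only the Hawking–Moss channel remains. By Eq. (20), the exponents of the two channels join with a continuous first derivative, and the resulting function increases strictly with $Q$. The preference for low vacuum energy that CJR observed in examples therefore holds over the entire range of charge.

Several questions remain open. Existence for $Q<Q_c$ holds for every $p$, since Sec. IV A does not use Eq. (15), but we have not proved uniqueness or sharpness of the threshold for $p\ge8$. Below $Q_c$ we have not classified solutions with both poles on the compactified side of the barrier. They do not interpolate, although Böhm's Einstein metrics [15] suggest that some exist at small charge. We have also not studied less symmetric saddles, the fluctuation determinant, or the instability of the de Sitter vacua with $q\ge4$ [16].

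## Appendix: Proof of the inequality (15)

Define

$$
\sigma=\lambda+(n+3)\rho\ge\lambda,\qquad \sigma_c=q(2n+1),\qquad v=u-1,
$$

$$
N=(q-1)(n+1),\qquad\theta=\frac{q-1}{2q},\qquad \gamma=\frac{p^2}{n(n+3)} .
$$

The condition $C=0$ says that $F=(n+1)\lambda v/\sigma$, so $F$ has the sign of $v$. Substituting this and Eq. (7) into Eq. (14) gives

$$
\frac{\sigma\Delta}{\lambda}=v\,\Pi-2(1-\beta)\,\sigma(\sigma-\sigma_c), \tag{A1}
$$

where

$$
\Pi=2N\sigma+2\beta\sigma^2-\gamma(\sigma-\lambda)^2+2(m+q)(\sigma-\lambda)+(n+3)(q-1)\lambda .
$$

We must show that (A1) has the sign of $v$.

The inequality $\gamma\le6\beta/5$ is equivalent to $4n^3+5\le33n^2$, which holds for $n\le8$. It gives the first bound below. The second follows from $2\beta\sigma^2-\gamma(\sigma-\lambda)^2\ge2\beta\lambda^2\ge n\lambda$ and $m+q\ge n+1$:

$$
\Pi>\sigma\big(2N+\tfrac45\beta\sigma\big),\qquad \Pi\ge2q(n+1)\sigma=2(1-\beta)\sigma\sigma_c . \tag{A2}
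$$

Let $\mu=q^{-1}\sum_{j=0}^{q-1}u^{j/q}$, so that $u^{1/q}-1=v/(q\mu)$. For $Q\le Q_c$, Eq. (7) gives

$$
v\left[\frac{n+1}{\sigma}+c-\frac{1+c}{q\mu}\right]\ge0,\qquad\text{where}\qquad\frac{1+c}{q}=\frac{n+1}{\sigma_c}+c . \tag{A3}
$$

### 1. The case $v<0$

The arithmetic–geometric mean inequality and Bernoulli's inequality give $\mu^{-1}\le u^{-\theta}\le1+\theta(u^{-1}-1)$. Since $(1+c)\theta<\frac12<1-\beta$, Eq. (A3) implies

$$
\frac{\sigma_c}{\sigma}-1\le\frac{(1+c)\theta}{1-\beta}\,(u^{-1}-1)<u^{-1}-1 .
$$

Thus $|v|>1-\sigma/\sigma_c$. By the second bound in (A2), the expression (A1) is negative.

### 2. The case $v>0$

If $\sigma\le\sigma_c$, then (A1) is positive at once. Otherwise, Eq. (A3) is equivalent to

$$
\mu\ge1+\theta y,\qquad y=\frac{2(1-\beta)(\sigma-\sigma_c)}{N+\beta\sigma},\qquad 0<y<\frac{2(n+1)}{n}\le3 .
$$

With $z=\sqrt u-1$, we claim that

$$
\mu\le1+\theta\,(2z+z^2/3). \tag{A4}
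$$

Put $u=e^{2qs}$ with $s>0$. The right side minus the left is a positive multiple of

$$
(q-1)\sinh[(q+1)s]-(q+5)\sinh[(q-1)s]+4(q-1)\sinh s .
$$

The linear Taylor coefficient vanishes. All higher odd coefficients are positive, because $(q+1)^3>(q+5)(q-1)^2$. This proves (A4).

Let $z_0>0$ solve $2z_0+z_0^2/3=y$. Then $z\ge z_0$. Also $z_0<4/3$, so $y^2=z_0^2(2+z_0/3)^2<6z_0^2$. Therefore

$$
v=2z+z^2\ge y+\tfrac23z_0^2>y\,(1+y/9).
$$

For $n\le8$ we have $1-\beta\ge9\beta/8$. The first bound in (A2) then gives

$$
\frac{v\,\Pi}{y\sigma}>2N+\tfrac45\beta\sigma+\tfrac{4}{45}\,y\,(N+\beta\sigma)\ge2N+\beta\sigma-\frac{qn}{5}>N+\beta\sigma .
$$

Since $y\sigma(N+\beta\sigma)=2(1-\beta)\sigma(\sigma-\sigma_c)$, the expression (A1) is positive. This completes the proof.

## References

1. S. M. Carroll, M. C. Johnson and L. Randall, *Dynamical compactification from de Sitter space*, arXiv:0904.3115.
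2. S. B. Giddings and R. C. Myers, *Spontaneous decompactification*, Phys. Rev. D **70**, 046005 (2004).
3. P. G. O. Freund and M. A. Rubin, Phys. Lett. B **97**, 233 (1980).
4. S. Coleman and F. De Luccia, Phys. Rev. D **21**, 3305 (1980).
5. S. W. Hawking and I. G. Moss, Phys. Lett. B **110**, 35 (1982).
6. J. J. Blanco-Pillado, D. Schwartz-Perlov and A. Vilenkin, *Transdimensional tunneling in the multiverse*, arXiv:0912.4082.
7. L. G. Jensen and P. J. Steinhardt, Nucl. Phys. B **237**, 176 (1984).
8. V. Balek and M. Demetrian, *A criterion for bubble formation in de Sitter universe*, arXiv:gr-qc/0311040.
9. J. C. Hackworth and E. J. Weinberg, *Oscillating bounce solutions and vacuum tunneling in de Sitter spacetime*, arXiv:hep-th/0410142.
10. L. Battarra, G. Lavrelashvili and J.-L. Lehners, *Zoology of instanton solutions in flat potential barriers*, arXiv:1307.7954.
11. F. Mellor and I. Moss, Phys. Lett. B **222**, 361 (1989); R. B. Mann and S. F. Ross, Phys. Rev. D **52**, 2254 (1995).
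12. S. Coleman, Phys. Rev. D **15**, 2929 (1977).
13. S. Kinoshita and S. Mukohyama, *Thermodynamic and dynamical stability of Freund–Rubin compactification*, arXiv:0903.4782.
14. G. W. Gibbons, G. T. Horowitz and P. K. Townsend, Class. Quantum Grav. **12**, 297 (1995).
15. C. Böhm, Invent. Math. **134**, 145 (1998).
16. R. Bousso, O. DeWolfe and R. C. Myers, Found. Phys. **33**, 297 (2003).
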